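\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\wL}{\widetilde\Lambda}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\title[Limits of K3 surfaces]{Limits of K3 surfaces and\\ a global Looijenga duality}
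\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which semi log canonical surfaces are limits of polarized K3 surfaces, in every degree and with no restriction on the singularities. In Type II the answer consists of three explicit conditions. In Type III a surface is a limit if and only if it has a dual, a configuration of polarized anticanonical pairs in which components and singular points exchange roles, and its periods satisfy equations read off from the dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $F_{2d}$ of polarized K3 surfaces $(X,L)$ acquires a modular compactification once we attach to each surface a divisor $R\in|NL|$ and take KSBA limits of the pairs $(X,\epsilon R)$. Alexeev, Engel and Thompson \cite{AET} asked whether such a compactification can be toroidal, and which surfaces lie over its boundary. They treated degree $2$. Alexeev and Engel \cite{AE} then found, in every degree, a divisor for which the normalized compactification is semitoroidal. Lists of the boundary surfaces are available only for special families; see for instance \cite{Laz,AET,ABE}.

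A boundary surface is projective, connected and semi log canonical (slc), with $\omega_X\simeq\cO_X$ and $H^1(X,\cO_X)=0$. We call any such $X$ a \emph{degenerate K3 surface}. If $L$ is an ample line bundle, we call $(X,L)$ \emph{smoothable} when it is the central fiber of a flat polarized family over a disc whose other fibers are K3 surfaces with at worst ADE singularities. Many degenerate K3 surfaces are not smoothable. So one question underlies all choices of $d$ and $R$:

\begin{question}\label{que:main}
Which degenerate K3 surfaces are smoothable?
\end{question}

We give a necessary and sufficient condition. Let $\nu\colon\bigsqcup V_i\to X$ be the normalization. We call the components of its conductor \emph{sides}, and write $\tau$ for the involution gluing them. A side may be glued to itself, which produces pinch points. If $X$ has worse than ADE singularities, it is of Type II or Type III. In Type II the sides are elliptic curves, and $X$ may have simple elliptic points. In Type III the sides are rational, and $X$ has a cusp or degenerate cusps.

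\begin{theorem}\label{thm:II}
A polarized degenerate K3 surface of Type II is smoothable if and only if:
\begin{enumerate}
\item every simple elliptic singularity has degree at most $9$;
\item for every side $s\ne\tau s$, the product of normal bundles $N_s\otimes\tau^*N_{\tau s}$ has a nonzero section;
\item every side $s=\tau s$ has $s^2\ge-8$.
\end{enumerate}
\end{theorem}

The main case is Type III. A \emph{dual} of $X$ assigns to each cusp or degenerate cusp $x$ a polarized rational surface $(Y_x,H_x)$ with an anticanonical cycle. Each side $s$ has a partner $s^*$ on one of these cycles. The remaining curves of the cycles resolve the singularities dual to those of the branches of $X$ at $x$. One requires that $s^*$ and $(\tau s)^*$ have the same degree, and that
\begin{equation}\label{eq:m}
m(s):=\begin{cases}
d(s)+d(\tau s)+d(s^*)+d((\tau s)^*)&\text{if }\tau s\ne s,\\
d(s)+d(s^*)+4&\text{if }\tau s=s
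\end{cases}
\end{equation}
be nonnegative. Here $d$ is the degree of the normal bundle. A function $w$ from the sides to $\bZ$ with $w(\tau s)=-w(s)$ is \emph{balanced} if it vanishes where $m>0$ and gives a linear relation among the curves $s^*$ on each $Y_x$. Precise definitions are in Section~\ref{sec:duals}.

\begin{theorem}\label{thm:III}
A polarized degenerate K3 surface $(X,L)$ of Type III is smoothable if and only if $X$ has a dual with the following property:
\begin{itemize}
\item[(P)] for every balanced $w$ there is a line bundle $M$ on $X$ with $\nu^*M\simeq\cO\big(\sum_s w(s)\,s\big)$.
\end{itemize}
\end{theorem}

The existence of a dual is a condition on the discrete invariants of $X$, and (P) is a finite system of monomial equations in its periods. Neither involves $L$. The discrete condition is symmetric in $X$ and its dual.

\begin{corollary}\label{cor:main}
Let $X$ be a degenerate K3 surface of Type II or III.
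\begin{enumerate}
\item If $(X,L)$ is smoothable for one ample $L$, it is smoothable for all. A stable pair $(X,\epsilon R)$ with $R$ Cartier is a limit of K3 pairs exactly when $X$ satisfies Theorem~\ref{thm:II} or~\ref{thm:III}.
\item Suppose that $X$ is of Type III and has a dual. Then the $Y_x$, after deformation and contraction, glue to a smoothable degenerate K3 surface $X^*$. Generic deformations of the resolved components of $X$ form a dual of $X^*$.
\end{enumerate}
\end{corollary}

Several sufficient conditions for smoothability were known. Friedman \cite{Fri} smoothed $d$-semistable normal crossing K3 surfaces. Gross and Siebert \cite{GS} and Felten, Filip and Ruddat \cite{FFR} smoothed spaces carrying suitable log structures; see also \cite{Eng2}. Altmann and Christophersen \cite{AC} studied the deformations of unions of planes. Theorems~\ref{thm:II} and~\ref{thm:III} assume no log structure, and their conditions are also necessary. Even for simple normal crossings they produce smoothings of surfaces on which $\mathcal T^1$ has negative degree along a double curve (Example~\ref{ex:negative}).

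The local problem is classical. Pinkham \cite{Pin} treated simple elliptic singularities, and Stevens \cite{Ste} showed that degenerate cusps are always smoothable. Looijenga \cite{Loo} proved that the dual cycle of a smoothable cusp is anticanonical on a rational surface. The converse, which he conjectured, is due to Gross, Hacking and Keel \cite{GHK1}, with a second proof by Engel \cite{Eng}. For normal $X$, the condition in Theorem~\ref{thm:III} is exactly Looijenga's. In general the choices made at the different singular points are coupled along the double curves, and this gives global obstructions (Example~\ref{ex:obstructed}).

The result has two limitations. As with Looijenga's criterion, the existence of a dual is a question about anticanonical pairs, and we do not reduce it to a closed list of inequalities. Also, we describe the surfaces that occur as limits for some divisor. We do not determine which of them occur for a prescribed canonical choice of $R$.

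\medskip

The method is that of Engel \cite{Eng}, Engel and Friedman \cite{EF}, and \cite{AET}. A smoothing of $X$ is dominated by a Kulikov model, whose dual complex is an integral-affine sphere $B$. The double curves that survive in $X$ form a graph on $B$. After suitable flops, this graph cuts $B$ into convex polygons with singularities, one for each $x$. They are the Symington polygons of the $(Y_x,H_x)$. Conversely, the polygons of a dual glue to a sphere, and the sphere gives a Kulikov surface mapping to $X$. Condition (P) is precisely what allows this surface to be made $d$-semistable without changing $X$. The exchange of components and points is modeled on the discrete Legendre transform of \cite{GS}. The doubled polygon of \cite{AET} is a special case (Example~\ref{ex:aet}).

Section~\ref{sec:kulikov} collects facts about Kulikov models, and Section~\ref{sec:duals} defines duals. Section~\ref{sec:polygons} relates polygons to polarized anticanonical pairs. Sections~\ref{sec:necessity} and~\ref{sec:sufficiency} prove the two halves of Theorem~\ref{thm:III}. Section~\ref{sec:proofs} finishes the proofs and gives examples. The ground field is $\bC$.

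\section{Kulikov models and integral-affine spheres}\label{sec:kulikov}

\subsection{Anticanonical pairs}\label{ssec:pairs}

An \emph{anticanonical pair} $(Y,D)$ is a smooth rational surface with an oriented cycle of smooth rational curves $D=\sum D_j\in|-K_Y|$. A \emph{corner blow-up} is centered at a node of $D$, and an \emph{internal blow-up} at a smooth point of $D$. The \emph{charge} is $12-\sum(D_j^2+3)$.

The \emph{pseudo-fan} of $(Y,D)$ is the integral-affine cone glued from unimodular cones $\langle e_j,e_{j+1}\rangle$ by the rule
\[
e_{j-1}+D_j^2\,e_j+e_{j+1}=0 .
\]
Its apex is nonsingular for charge $0$, and is an \emph{$I_1$ singularity} for charge $1$. We use the following facts from \cite{GHK2} and \cite[\S2]{AET}.

After corner blow-ups, every pair is obtained from a toric pair by internal blow-ups, and their number is the charge. In particular the $D_j$ span $\Pic(Y)_\bQ$ if the charge is at most $1$. Any other unimodular subdivision of the pseudo-fan with at least three rays is realized by corner blow-ups and blow-downs. Every pair deforms to a \emph{generic} one, on which each negative curve is a component of $D$ or an internal $(-1)$-curve.

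\subsection{Kulikov surfaces}\label{ssec:kulikov}

A \emph{Kulikov surface of Type III} is a simple normal crossing union $Z=\bigcup Z_u$ of anticanonical pairs whose dual complex $B$ is a triangulated sphere, and whose double curves $D_{uv}\subset Z_u$ satisfy $D_{uv}^2+D_{vu}^2=-2$. The last equation says that the pseudo-fans of the components glue to an integral-affine structure on $B$.

A \emph{Kulikov surface of Type II} is a chain of surfaces glued along elliptic curves, with opposite self-intersections on the two sides. The ends are rational, the other components are elliptic ruled, and the double curves on each component form an anticanonical divisor.

A \emph{Kulikov model} is a semistable degeneration $\cZ$ of K3 surfaces with $K_\cZ\sim0$. We use two operations on Type III models; see \cite[\S\S2.4, 3.4]{AET} and \cite[\S4]{EF}.

\begin{itemize}
\item \emph{Refinement.} Any rational subdivision of the dual complex is refined, after scaling, by a unimodular triangulation. This is the dual complex of a toroidal resolution of a base change of $\cZ$. We may therefore always assume that $B$ is a simplicial complex.
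\item \emph{Flop.} Flopping an internal $(-1)$-curve of $Z_u$ that meets $D_{uv}$ blows it down on $Z_u$ and makes an internal blow-up on $Z_v$. On $B$ it slides an $I_1$ singularity from $u$ to $v$.
\end{itemize}
By refining and flopping, any singular vertex can be split into nearby $I_1$ singularities.

\subsection{Periods}\label{ssec:periods}

Let $Z$ be a Type III Kulikov surface. Let $\wL\subset\bigoplus\Pic Z_u$ be the lattice of collections having equal degrees on $D_{uv}$ and $D_{vu}$. The \emph{period point} is a character $\psi\colon\wL\to\bC^*$ whose kernel is $\Pic Z$; see \cite{FS} and \cite[\S4]{AE}. It changes in two simple ways:
\begin{itemize}
\item rescaling the gluing map of $D_{uv}$ by $c\in\bC^*$ multiplies $\psi(M)$ by $c^{\pm M\cdot D_{uv}}$;
\item moving the center of an internal blow-up with exceptional class $E$ by $c\in\bC^*$ multiplies $\psi(M)$ by $c^{\pm M\cdot E}$.
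\end{itemize}

For an integer-valued function $a$ on the vertices of $B$, define $\xi_a\in\wL$ by
\[
\xi_a|_{Z_u}=\sum_v(a_v-a_u)D_{uv}.
\]
The surface $Z$ is $d$-semistable if and only if $\psi(\xi_a)=1$ for all $a$ \cite{FS}. In a Kulikov model, $\xi_a$ is the restriction of $\cO_\cZ(\sum a_uZ_u)$. Extend $a$ linearly over each triangle. Comparing with the gluing rule for pseudo-fans gives
\begin{equation}\label{eq:kink}
\xi_a\cdot D_{uv}=0\iff a\text{ is affine across the edge }uv.
\end{equation}

A Type II surface is $d$-semistable when the two normal bundles of each double curve are dual.

\subsection{Kulikov models of a smoothing}

\begin{proposition}\label{prop:models}
Let $(X,L)$ be a polarized degenerate K3 surface of Type II or III.
\begin{enumerate}
\item If $\cX$ is a smoothing, then after a base change there is a Kulikov model $\cZ$ with a crepant bimeromorphic morphism $g\colon\cZ\to\cX$.
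\item Suppose that a $d$-semistable Kulikov surface $Z$ admits a surjective morphism $f\colon Z\to X$ with connected fibers. Then $(X,L)$ is smoothable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a general $R\in|NL|$ with $N\gg0$ and extend it to $\mathcal R\subset\cX$. Then $(\cX,\epsilon\mathcal R)$ is a family of stable pairs. By \cite[\S3.4]{AET}, after a base change the stable limit is the ample model of a Kulikov model. Stable limits are unique, so this ample model is $\cX$.

(2) The line bundle $f^*L$ is nef, with positive square. By \cite{Fri} and \cite[\S5]{FS}, $Z$ is the central fiber of a Kulikov model $\cZ$ to which $f^*L$ extends. By \cite{SB}, the positive powers of $f^*L$ have no higher cohomology, and the extension is pulled back from an ample line bundle on a contraction $\cX$ of $\cZ$. The central fiber of $\cX$ is therefore $\Proj\bigoplus_nH^0(Z,f^*L^n)$.

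The Stein factorization of $f$ is reduced, and it is finite and bijective over $X$. Since $X$ is seminormal, $f_*\cO_Z=\cO_X$. So the central fiber is $(X,L)$.
\end{proof}

\section{Degenerate K3 surfaces and their duals}\label{sec:duals}

\subsection{The three types}\label{ssec:types}

Let $X$ be a degenerate K3 surface and $\Omega$ a generator of $\omega_X$. By \cite[5.3, 5.8]{Kol}, $X$ is the quotient of $\bigsqcup V_i$ by the equivalence relation generated by an involution $\tau$ of the normalized conductor. The residue of $\Omega$ is anti-invariant under $\tau$. Since $X$ is connected and $S_2$, it is connected in codimension one.

On the minimal resolution of $V_i$, the poles of $\Omega$ form a reduced anticanonical divisor with at worst nodes. The exceptional curves not contained in this divisor are $(-2)$-curves disjoint from it. If the divisor is zero, then $X=V_i$ is a K3 surface with ADE singularities (Type I). Otherwise, as in Kulikov's classification, it is one of the following:
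\begin{itemize}
\item[(II)] a smooth elliptic curve on a rational surface, or two disjoint sections of an elliptic ruled surface;
\item[(III)] a cycle of rational curves on a rational surface.
\end{itemize}
By connectedness, all components have the same type. This is the type of $X$.

\subsection{Pieces}

\begin{definition}
A \emph{piece} is an anticanonical pair $(Y,D)$ together with a possibly empty set of components of $D$, called \emph{sides}, such that the other components have negative definite intersection matrix. We identify a piece with its corner blow-ups, the new curve not being a side.

Remove from $D$ those points of the sides at which $D$ is smooth. The connected components of what remains are the \emph{corners}. A corner is a point, a chain of curves, or all of $D$.

A \emph{polarization} is a class $H\in\Pic(Y)_\bQ$ with $H^2>0$ which has degree zero on the curves in the corners and positive degree on all other curves.
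\end{definition}

The rays of the sides cut the pseudo-fan into the \emph{cones} of the corners. If there is a side, these are strictly convex rational cones, and the corners contract to the corresponding toric singularities. If there is none, $D$ contracts to a cusp. Its cone is then $\cC/\langle h\rangle$ together with the apex, where $h\in\mathrm{SL}_2(\bZ)$ is hyperbolic and $\cC$ is an open sector between its eigenlines.

In both cases the cone has a dual in the dual lattice. Duality exchanges $\frac1n(1,q)$ with $\frac1n(1,n-q)$, and a cusp with its dual cusp.

Let $s$ be a side, with primitive vector $e$. Let $e_+$ and $e_-$ point along the other boundary rays of the two adjacent cones, scaled so that $\det(e,e_\pm)=\pm1$. The \emph{normal degree} $d(s)\in\bQ$ is defined by
\begin{equation}\label{eq:d}
e_-+d(s)\,e+e_+=0 .
\end{equation}
If there are at least two sides, $d(s)$ is the self-intersection of $s$ after the corners are contracted. An internal blow-up on $s$ lowers $d(s)$ by one and does not change the cones.

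\subsection{Duals}

Let $X$ be of Type III. Each $V_i$ determines a piece, namely its minimal resolution, up to corner blow-ups. Let $S$ be the set of all sides.

The residue of $\Omega$ on each cycle has the form $c_i\,dz/z$, and the $c_i$ agree up to sign. Orient the cycles so that the $c_i$ are equal. Then $\tau$ reverses the orientation of the sides. In particular, if $\tau s=s$, then $\tau$ acts on $s$ as $z\mapsto c/z$. We then call $s$ \emph{folded}.

Let $\sigma s$ be the side following $s$ on its cycle, and let $c(s)$ be the corner between $s$ and $\sigma s$. Put $\phi=\tau\sigma$. The gluing identifies $c(s)$ with $c(\phi s)$. So the degenerate cusps $x$ of $X$, triple points included, correspond to the cycles of the permutation $\phi$. We write $s\in x$ if $s$ lies in the cycle of $x$. If $S$ is empty, then $X$ is normal with a single cusp $x$.

\begin{definition}\label{def:dual}
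A \emph{dual} of $X$ is a collection of polarized pieces $(Y_x,H_x)$, one for each $x$, where $Y_x$ has sides $s^*$ for $s\in x$, in the cyclic order given by $\phi$. We require:
\begin{itemize}
\item[(D1)] The cone of the corner between $s^*$ and $(\phi s)^*$ is dual to the cone of $c(s)$, with the ray of $s^*$ annihilating the ray of $s$. If $X$ is normal, the cone of $Y_x$ is dual to that of the cusp.
\item[(D2)] The sides $s^*$ and $(\tau s)^*$ have the same degree.
\item[(D3)] The numbers $m(s)$ of \eqref{eq:m} are nonnegative.
\end{itemize}
\end{definition}

\begin{definition}
A function $w\colon S\to\bZ$ with $w(\tau s)=-w(s)$ is \emph{balanced} for a given dual if:
\begin{enumerate}
\item $w(s)=0$ whenever $m(s)>0$;
\item for every $x$, the divisor $\sum_{s\in x}w(s)\,s^*$ on $Y_x$ is linearly equivalent to an integral divisor supported on the corners.
\end{enumerate}
We write $\xi_w$ for the Weil divisor $\sum w(s)\,s$ on $\bigsqcup V_i$.
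\end{definition}

\section{Symington polygons}\label{sec:polygons}

\subsection{Polygons and polarized pieces}

\begin{definition}
A \emph{polygon} is a compact oriented integral-affine surface with finitely many interior $I_1$ singularities, of one of two kinds:
\begin{enumerate}
\item a disc with at least one vertex, whose straight sides meet in strictly convex angles;
\item a sphere with one further singular point, its vertex, modeled on the cone of a cusp.
\end{enumerate}
We require it to be \emph{rational}: after scaling, it has a unimodular triangulation whose vertices include its own vertices and singularities.
\end{definition}

An \emph{affine function} on a polygon is a continuous function which is affine, with integral differential, away from the singularities. Place a side $t$ on the horizontal axis, with the polygon above it. If the adjacent sides leave its left and right ends in the directions $(\alpha,1)$ and $(\beta,1)$, put $d(t)=\alpha-\beta$.

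We say that a polygon $P$ and a polarized piece $(Y,H)$ \emph{correspond} if their sides are matched in cyclic order so that:
\begin{itemize}
\item[(a)] the angle at each vertex is dual to the cone of the matching corner;
\item[(b)] each side $t$ has lattice length $H\cdot t$, and the two definitions of $d(t)$ agree;
\item[(c)] integers $w(t)$ are the slopes of an affine function along the oriented sides of $P$ if and only if $\sum w(t)\,t$ is linearly equivalent to an integral divisor supported on the corners.
\end{itemize}

\begin{proposition}\label{prop:polygon}
Every polygon corresponds to a polarized piece, and every polarized piece corresponds to a polygon.
\end{proposition}

The proof rests on the following known results. Call a polygon \emph{smooth} if it is a disc with at least three sides and all its angles are unimodular.

\begin{itemize}
\item[(S1)] A smooth polygon is the base of an almost toric fibration of a closed symplectic $4$-manifold $(M,\omega)$. The preimage of the boundary is a cycle $D$ of symplectic spheres, Poincar\'e dual to $c_1(M)$. Their areas are the side lengths, and their self-intersections are the $d(t)$ \cite{Sym}.
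\item[(S2)] Every such triple $(M,D,\omega)$ is symplectic deformation equivalent to an anticanonical pair with a K\"ahler form \cite{LM}.
\item[(S3)] The set of classes of embedded symplectic $(-1)$-spheres does not change when $\omega$ is deformed \cite{McD}.
\item[(S4)] Every generic anticanonical pair with an ample $\bQ$-class arises from a smooth polygon as in (S1), with the given class as $[\omega]$. The polygon is obtained from the moment polygon of a toric model by Symington surgeries and nodal slides \cite[\S5]{EF}; see also \cite{LMN}.
\end{itemize}

\begin{proof}
We first check (c) in the situation of (S1). The group $H_1(M\setminus D,\bZ)$ is the quotient of the first homology of a fiber by the vanishing cycles. So $H^1(M\setminus D,\bZ)$ is the group of parallel integral vector fields $v$ on the base. These match the differentials of affine functions by $da=\det(v,\cdot)$. Consider the exact sequence
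\[
H^1(M\setminus D,\bZ)\longrightarrow\bigoplus\bZ D_j\longrightarrow H^2(M,\bZ).
\]
The first map evaluates on the meridians, which are given by the inward conormals of the sides. Up to one overall sign, it therefore sends $v$ to the slopes of $a$. This proves (c).

\smallskip
\emph{From a polygon to a piece.} Subdivide the dual of each angle of $P$ into unimodular cones, using at least three rays in all. Each ray, including the conormal of each side, defines a local supporting line of $P$. Move the $j$th line inward by a small rational lattice distance $\epsilon_j>0$. We can choose the $\epsilon_j$ so that every line contributes a side and no $I_1$ singularity is reached. The result is a smooth polygon $P'\subset P$.

By (S1) and (S2), $P'$ gives an anticanonical pair $(Y,D)$, which we take to be generic, and a class $[\omega]$ in its positive cone. This class is positive on the $D_j$, and by (S3) on all internal $(-1)$-curves. So it is ample. Its degrees on the $D_j$ are rational, so there is an ample $\bQ$-class $A$ with the same degrees.

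Put $H=A+\sum\epsilon_jD_j$. Let $\ell_j$ be the length of the face of $P$ on the $j$th line. The $j$th side of $P'$ has length
\[
\ell_j-(\epsilon_{j-1}+D_j^2\epsilon_j+\epsilon_{j+1}),
\]
so $H\cdot D_j=\ell_j$. On all other curves, $H$ is at least as positive as $A$. Declare the $D_j$ with $\ell_j>0$ to be the sides. Then $H$ is nef and big, and $(Y,H)$ is a polarized piece.

Property (a) holds by construction. In (b), the scaled conormals of the two sides adjacent to $t$ are $(1,-\alpha)$ and $(-1,\beta)$, so \eqref{eq:d} gives $d(t)=\alpha-\beta$. Affine functions on $P'$ extend uniquely to $P$, so (c) follows from the smooth case.

\smallskip
\emph{From a piece to a polygon.} The corners are negative definite. So there is a divisor $\Delta=\sum\epsilon_jD_j$, with all $\epsilon_j$ positive and rational, which has negative degree on every curve in a corner. After shrinking $\Delta$, the class $H-\Delta$ is ample. It remains ample on a nearby generic deformation, so (S4) gives a smooth polygon $P'$.

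Move the $j$th side of $P'$ outward by $r\epsilon_j$, for $0\le r\le1$. Its length is $(H-(1-r)\Delta)\cdot D_j$, which is positive for $r<1$. The sides thus sweep out a collar made of trapezoids and triangles. Attaching this collar gives a polygon $P$ related to $P'$ as above, and (a)--(c) follow in the same way.
\end{proof}

\subsection{Gluing along a segment}\label{ssec:gluing}

Let two flat strips be glued along a straight segment from $p$ to $q$. Choose a chart on each strip, one in $\{y\ge0\}$ and one in $\{y\le0\}$, with the segment on the horizontal axis and $p$ on the left. Near a nonsingular point of the segment, the gluing is given by a shear $n\in\bZ$: the lower vector $(\gamma,-1)$ equals the upper vector $(\gamma+n,-1)$.

Fix rays $(\alpha,1)$ and $(\gamma,-1)$ at $p$, and rays $(\beta,1)$ and $(\delta,-1)$ at $q$. Let $n_p,n_q$ be the shears near the two ends. By \eqref{eq:d}, the normal degrees of the segment relative to these rays are
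\[
d_p=-(\alpha+\gamma+n_p),\qquad d_q=\beta+\delta+n_q .
\]
So the normal degree at an end determines the gluing there, and
\begin{equation}\label{eq:shear}
d_p+d_q+(\alpha-\beta)+(\gamma-\delta)=n_q-n_p .
\end{equation}

Two kinds of ruled anticanonical pairs will occur along such segments. We describe them up to corner blow-ups and blow-downs in the boundary fibers.

\begin{itemize}
\item A \emph{tube} is a $\bP^1$-bundle with boundary two disjoint sections and two fibers, blown up $k\ge0$ times internally on the sections. The sections then have self-intersections adding up to $-k$. Hence the shear increases by $k$ when we pass such a vertex from left to right.
\item A \emph{cap} is a $\bP^1$-bundle with boundary a bisection $D_1$ and a fiber $F$, blown up $k\ge0$ times internally on $D_1$. From $(D_1+F)^2=8-k$ we get $D_1^2=4-k$. The \emph{standard cap} is $\bP^1\times\bP^1$ with a curve of bidegree $(2,1)$ and a fiber.
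\end{itemize}

The pseudo-fan of a cap, cut along the ray of $D_1$, is a half-plane. So a cap arises at the midpoint $q$ of a side $t$ that has been folded in two. Using the ray of $F$ at $q$ on both strips, we have
\begin{equation}\label{eq:cap}
d_q=4-k,\qquad(\alpha-\beta)+(\gamma-\delta)=d(t).
\end{equation}

\section{From a smoothing to a dual}\label{sec:necessity}

Let $\cX$ be a smoothing of $(X,L)$. Take $g\colon\cZ\to\cX$ as in Proposition~\ref{prop:models}, with central fiber $f\colon Z\to X$. Each $V_i$ is the crepant birational image of a unique component $Z_i$, which we call \emph{big}. In particular, $Z$ and $X$ have the same type. We call a double curve of $Z$ \emph{vertical} if $f$ contracts it, and \emph{horizontal} otherwise.

\subsection{The graph of horizontal curves}

\begin{lemma}\label{lem:paths}
A component which is not big and not contracted to a point is ruled over a double curve of $X$. Its horizontal double curves are two sections or one bisection.

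Starting from a side $s$ and crossing such components, one reaches the side $\tau s$ if $\tau s\ne s$, and a bisection if $\tau s=s$. Every horizontal double curve lies on one of these paths.
\end{lemma}

\begin{proof}
At the general point of a curve $C\subset X$, the threefold $\cX$ is smooth over the base unless $C$ is a double curve. In that case it is given by $xy=t^r$. As $g$ is crepant, it is transversally the minimal resolution. So the fiber of $f$ over a general point of $C$ is a chain of rational curves joining the two branches of $X$.

Each curve of the chain is a general fiber of a ruling on its component, and it meets the double locus twice. This gives the first statement. Following the chain from a point $z\in s$ to $\tau(z)$ gives the second: either we cross a sequence of pairs of sections and arrive at another side, or we meet a bisection and return along the same components. Finally, a horizontal double curve dominates some $C$, so it meets one of these chains.
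\end{proof}

For the rest of this section $X$ has Type III. Let $\Gamma\subset B$ be the graph formed by the big vertices and the horizontal edges. By Lemma~\ref{lem:paths} it is connected. After refinement we may assume that $\Gamma$ is a full subcomplex of $B$. Then no triangle has two edges in $\Gamma$, and no vertical edge has both ends on $\Gamma$.

\begin{lemma}\label{lem:normal}
After flops over $\cX$ and refinements, the following hold.
\begin{enumerate}
\item Each big $Z_i$ is obtained from the piece of $V_i$ by internal blow-ups on sides.
\item The other components on $\Gamma$ are tubes and caps.
\item The components off $\Gamma$ have charge at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a component on $\Gamma$ contains an internal $(-1)$-curve which is contracted by $f$ and meets a vertical double curve. Flop it. The new model still maps to $\cX$ and has the same graph $\Gamma$. The curve moves to a component off $\Gamma$. So after finitely many flops there are no such curves.

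A big component is obtained from the minimal resolution of $V_i$ by corner and internal blow-ups. If some internal blow-ups were centered on curves in the corners, the last of them would leave a $(-1)$-curve of the excluded kind. This proves (1).

Consider a ruled component. By fullness, its horizontal curves are separated by nonempty vertical chains. Each chain lies in a fiber. If it were not the support of that fiber, another component of the fiber would meet it. By adjunction this would be an internal $(-1)$-curve, again of the excluded kind. So each chain is a whole fiber, and corner blow-downs contract it to a smooth fiber. This proves (2).

For (3), split the singular vertices off $\Gamma$ into $I_1$ singularities, as in Section~\ref{ssec:kulikov}. The components involved map to points of $X$, so these flops are over $\cX$.
\end{proof}

\subsection{The dual}

\begin{proposition}\label{prop:necessity}
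If $(X,L)$ is smoothable, then $X$ has a dual satisfying \textup{(P)}.
\end{proposition}

\begin{proof}
Suppose first that $X$ has sides. Cut $B$ along $\Gamma$. Since $\Gamma$ is connected and $B$ is a sphere, we obtain discs. The boundary of a disc arrives at a big vertex along the path of some side $s$, turns through the cone of $c(s)$, and leaves along the path of $\sigma s$. By Lemma~\ref{lem:paths}, it next arrives along $\phi s$. Hence there is one disc $P_x$ for each degenerate cusp.

By Lemma~\ref{lem:normal}, the boundary of $P_x$ is straight at tubes and caps, its angles are the cones of the $c(s)$, and its interior singularities are of type $I_1$. So $P_x$ is a polygon. If $X$ has no sides, then $P_x=B$ is a polygon of the second kind.

Let $(Y_x,H_x)$ correspond to $P_x$, by Proposition~\ref{prop:polygon}. Property (a) gives (D1). The sides $s^*$ and $(\tau s)^*$ run along the same path, which gives (D2).

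Apply \eqref{eq:shear} to this path, using \eqref{eq:cap} if it ends in a cap. The normal degree at a big end is $d(s)$ minus the number of internal blow-ups on $s$. We find that
\begin{equation}\label{eq:count}
m(s)=\text{the total number of internal blow-ups along the path of }s,
\end{equation}
counting those on its sides, its tubes and its cap. This gives (D3).

\smallskip
Now let $w$ be balanced. By (c), each $P_x$ carries an affine function with slope $w(s)$ along the path leaving the big vertex through $s$. These slopes agree on the two banks of each path. Since $B$ is simply connected, the functions can be shifted by constants so as to form a function $a$ on $B$, integral at the vertices.

We claim that $\xi_a$ has degree zero on every curve contracted by $f$. For vertical double curves this is \eqref{eq:kink}. On a component off $\Gamma$, the vertical curves span the rational Picard group, so $\xi_a$ is trivial there. The general fiber of a tube or cap is equivalent to a sum of vertical curves. The exceptional curves over ADE points of $V_i$ miss the double locus.

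The remaining contracted curves are exceptional curves over sides, and components of reducible fibers outside the boundary. By \eqref{eq:count}, they occur only on paths with $m(s)>0$. There $w(s)=0$, so these curves miss the support of $\xi_a$. This proves the claim.

Thus $\cO_\cZ(\sum a_uZ_u)$ is numerically trivial over $\cX$. The singularities of $\cX$ are canonical, hence rational. So the line bundle is torsion near each fiber of $g$ \cite[12.1.4]{KM}. These fibers are simply connected \cite{Tak}, so it is trivial near each fiber and descends to $\cX$.

Let $M$ be the restriction of the descended bundle to $X$. Its pullback to $Z_i$ is $\xi_a|_{Z_i}$, which pushes forward to $\xi_w|_{V_i}$. Therefore $\nu^*M\simeq\cO(\xi_w)$.
\end{proof}

\section{From a dual to a smoothing}\label{sec:sufficiency}

Let $X$ be of Type III, with a dual $(Y_x,H_x)$. Let $P_x$ be corresponding polygons.

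\subsection{The integral-affine sphere}

\begin{construction}\label{con:B}
If $\tau s\ne s$, glue the sides $s^*$ and $(\tau s)^*$, reversing the orientation. They have equal lengths by (D2). If $\tau s=s$, fold $s^*$ at its midpoint. We obtain a closed oriented surface $B$. The sides and vertices of the polygons form a graph $\Gamma\subset B$.

The vertices of the polygons come together in one \emph{big} vertex for each $V_i$. By (D1), the angles around it are the cones of the piece of $V_i$, in the correct order.

The pseudo-fans of these pieces prescribe an integral shear at each big end of each edge of $\Gamma$. At the midpoint of a folded side, prescribe the shear of the standard cap. By \eqref{eq:shear} and \eqref{eq:cap}, the shears at the two ends of an edge differ by $m(s)$. So $m(s)$ is an integer, and it is nonnegative by (D3).

Choose one side $s$ in each $\tau$-orbit, and make $m(s)$ internal blow-ups on it. Now the two shears agree, and we use their common value along the whole edge. This gives $B$ an integral-affine structure. It is modeled on the blown-up pieces at the big vertices, on the standard cap at the folds, and on $I_1$ singularities at the other singular points.
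\end{construction}

\begin{lemma}
The surface $B$ is a sphere.
\end{lemma}

\begin{proof}
It is connected because $X$ is connected in codimension one. If it had positive genus, it would have a connected infinite cyclic cover. The polygons and the edges of $\Gamma$ lift to this cover. Gluing copies of the $V_i$ in the lifted pattern would give a connected infinite cyclic cover of $X$. This is impossible, since $H^1(X,\bZ)$ embeds in $H^1(X,\cO_X)=0$.
\end{proof}

\subsection{The Kulikov surface}

\begin{construction}\label{con:Z}
After scaling, choose a simplicial unimodular triangulation of $B$ which contains $\Gamma$ and has the singular points among its vertices. By Section~\ref{ssec:pairs}, the star of each vertex $u$ is the pseudo-fan of a pair $Z_u$ of the following kind:
\begin{itemize}
\item at a big vertex, a blown-up piece, with its morphism to $V_i$;
\item at a fold, the standard cap, modified torically along its boundary fiber;
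\item at another vertex of $\Gamma$, a toric tube;
\item off $\Gamma$, a pair of charge at most $1$.
\end{itemize}
Any gluing of these pairs according to the triangulation is a Type III Kulikov surface $Z$. Call the double curves on $\Gamma$ horizontal and the others vertical.

Glue the horizontal curves as follows. Along a path from $s$ to $\tau s\ne s$, the rulings of the tubes give an isomorphism between the normalizations of these two sides. Choose the gluings so that it equals $\tau$. Along a folded path, the rulings identify $s$ with the bisection of the cap. Choose the gluings so that $\tau$ becomes the covering involution of the bisection. This is possible because all involutions $z\mapsto c/z$ are conjugate under scaling. Glue the vertical curves arbitrarily.

Define $f\colon Z\to X$ on a big component through $V_i$, on a tube or cap through its ruling, and on a component in the interior of $P_x$ as the constant map to $x$. These maps agree on the double curves, so $f$ is a morphism.

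Its fibers are connected. The fiber over $x$ is the union of the strata indexed by the open simplices in the connected set $P_x\setminus\Gamma$. Every other fiber is a point or a tree of rational curves.
\end{construction}

\begin{proposition}\label{prop:sufficiency}
If the dual satisfies \textup{(P)}, the choices in Constructions~\ref{con:B} and~\ref{con:Z} can be made so that $Z$ is $d$-semistable.
\end{proposition}

\begin{proof}
We are free to change the gluings of the vertical curves and the centers of the blow-ups on the sides. Coinciding centers are blown up successively along the side. Let $\chi\colon\wL\to\bZ^N$ record the degrees on the vertical curves and on the exceptional classes of these blow-ups.

By Section~\ref{ssec:periods}, our changes replace $\psi$ by $\psi\cdot(\theta\circ\chi)$ for an arbitrary $\theta\in\Hom(\bZ^N,\bC^*)$. Since $\bC^*$ is divisible, we can make the period point trivial on all the $\xi_a$ provided that
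\begin{equation}\label{eq:goal}
\psi(\xi_a)=1\quad\text{whenever }\chi(\xi_a)=0 .
\end{equation}

Suppose that $\chi(\xi_a)=0$. By \eqref{eq:kink}, $a$ is affine on each $P_x$. So it has a constant slope $w(s)$ along the path leaving a big vertex through $s$, and $w(\tau s)=-w(s)$. For a folded side this says $w(s)=0$, which holds because $s^*$ runs along the path in both directions.

The degree of $\xi_a$ on an exceptional class over $s$ is $w(s)$. Hence $w(s)=0$ when $m(s)>0$. Together with (c), this shows that $w$ is balanced. By (P), there is a line bundle $M$ on $X$ with $\nu^*M\simeq\cO(\xi_w)$.

We show that $f^*M=\xi_a$ in $\wL$. On a big component, $\xi_a$ pushes forward to $\xi_w$ and has degree zero on all exceptional curves over $V_i$. So it is the pullback of $\xi_w$, and the two classes agree there.

Both classes have degree zero on the vertical curves. On a tube, each is therefore a multiple of the fiber, with equal degrees on the two sections. Passing along the paths, we see that the two classes have equal degrees on every double curve. On each component that is not big, the double curves span the rational Picard group. So the classes are equal.

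Thus $\xi_a$ is the class of a line bundle on $Z$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
Necessity is Proposition~\ref{prop:necessity}. Sufficiency follows from Propositions~\ref{prop:sufficiency} and~\ref{prop:models}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
By Section~\ref{ssec:types}, the components of $X$ form a chain or a cycle. A cycle would give $H^1(X,\bZ)\ne0$. So they form a chain, and each end is a rational component, a simple elliptic point or a folded side.

Suppose that $(X,L)$ is smoothable, and take $f\colon Z\to X$ as in Section~\ref{sec:necessity}. On an elliptic ruled component of $Z$, the product of the normal bundles of the two sections is the inverse of an effective class. Across a double curve, the normal bundles are dual. Blowing up a side twists its normal bundle by the inverse of an effective class.

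Multiplying these relations along the path of Lemma~\ref{lem:paths} gives (2). Now follow the chain from a folded side, or from the curve over a simple elliptic point, to the rational end $W$ of $Z$. The same relations show that the curve has self-intersection at least $-K_W^2$. Always $K_W^2\le9$, which gives (1). For a folded side, $W$ has a ruling by Lemma~\ref{lem:paths}. Then $K_W^2\le8$, which gives (3).

Conversely, assume (1)--(3) and resolve the $V_i$ minimally. We modify the chain in three ways.
\begin{itemize}
\item For each pair of sides $s\ne\tau s$, blow up on $s$ the zeros of a section of $N_s\otimes\tau^*N_{\tau s}$.
\item Let $E$ lie over a simple elliptic point of degree $e$, with normal bundle $N$. Choose $9-e$ points $p_j\in E$ and a line bundle $A$ with $A^3=N^{-1}(\sum p_j)$. Embed $E$ in $\bP^2$ by $A$, blow up the $p_j$, and attach this surface along $E$.
\item On a folded side $s$, blow up $s^2+8$ points, so that the normal bundle $N$ has degree $-8$. Let $G$ be the line bundle of the double cover $s\to s/\tau=\bP^1$. Choose $A\not\simeq G$ with $A^2\otimes G^2=N^{-1}$. Embed $s$ in $\bP^1\times\bP^1$ by $(G,A)$, and attach this surface along $s$.
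\end{itemize}
The result is a $d$-semistable Type II Kulikov surface. It maps to $X$ with connected fibers, by contracting the blown-up planes and projecting the quadrics to their first factors. Now apply Proposition~\ref{prop:models}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The criteria do not involve $L$. For a stable pair take $L=\cO_X(R)$. The divisor $R$ extends to any smoothing, since $H^1(X,L)=0$ by Kodaira vanishing for slc surfaces.

(2) On the pieces of $X$, the class $L$ is nef and big. It vanishes only on the corners and on $(-2)$-curves disjoint from the boundary. It therefore becomes a polarization on a generic deformation. Since $\tau\phi=\sigma$, Definition~\ref{def:dual} is symmetric in the two collections of polarized pieces.

Run Constructions~\ref{con:B} and~\ref{con:Z} with the roles exchanged, using arbitrary gluings. The new cell decomposition is dual to the old one, so the surface is again a sphere. Deform the resulting Kulikov surface to one with $\psi=1$; such a surface exists in every deformation type \cite[\S6]{AET}.

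A multiple of the classes $H_x$ extends to an element of $\wL$, by multiples of the fiber on tubes and caps and by zero elsewhere. After reflections in internal $(-2)$-curves it is nef on each component \cite{GHK2}. It is the class of a line bundle, because $\psi=1$. Smooth and contract as in the proof of Proposition~\ref{prop:models}(2). The central fiber $X^*$ has deformations of the $Y_x$ as its pieces, and by Lemma~\ref{lem:paths} it glues $s^*$ to $(\tau s)^*$.
\end{proof}

\begin{example}\label{ex:aet}
The maximal degeneration of \cite{AET} consists of $18$ planes, each with a line and a conic as sides. Lines are glued to lines and conics to conics. There are two degenerate cusps.

For both of them take the rational surface $T$ of \cite[\S5]{AET}, whose cycle is $(-4,-1)$ repeated nine times, with the same ample class. Then $m=4+4-4-4=0$ on the conics and $m=1+1-1-1=0$ on the lines. The boundary curves of $T$ are linearly independent, so (P) is vacuous. Construction~\ref{con:B} returns the doubled Symington polygon of \cite{AET}.
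\end{example}

\begin{example}\label{ex:negative}
Let $V_2=\bP^1\times\bP^1$, with two curves of bidegree $(1,1)$ as sides. Let $V_1\simeq V_3$ be its blow-up at five points of the first side and one point of the second. The sides of $V_1$ and $V_3$ have self-intersections $-3$ and $1$.

Glue the two $(-3)$-curves to each other, and the two $(+1)$-curves to the sides of $V_2$. For suitable gluing maps, we obtain a projective simple normal crossing surface $X$ with two triple points. The sheaf $\mathcal T^1_X$ has degree $-3-3+2=-4$ on the first double curve.

For both triple points take the corner blow-up of $\bP^2$ with a conic and a line, with all three boundary curves as sides. Its cycle is $(3,0,-1)$. The values of $m$ are $0,3,1$, and the only balanced function is zero. So $X$ is smoothable, although every section of $\mathcal T^1_X$ vanishes along a whole double curve.
\end{example}

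\begin{example}\label{ex:obstructed}
Blow up $\bP^2$ at three points on each line of a triangle. Blow up a second plane at four points on each line. Glue the two surfaces along the triangles so that the union $X$ is projective. Its singularities are hypersurface singularities, so they are locally smoothable. On each of the three double curves, $d(s)+d(\tau s)=-5$.

A dual would consist of three smooth surfaces with cycles $(p,q)$ of length two. Here $p+q=K^2-4\le5$. Summing (D3) forces all three to be $\bP^2$ with a conic and a line, and forces each conic to be matched with a line. By (D2), the degree of the polarization would then double at each step around the cycle. This is impossible, so $X$ is not smoothable.
\end{example}

\end{document}
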